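\documentclass{amsart}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
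\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Optimal regularity of parabolic almost minimizers]{Optimal regularity of almost minimizers for the parabolic thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal modulus of continuity of the spatial gradient of almost minimizers for the parabolic thin obstacle (or Signorini) problem. For the gauge $r^\alpha$, the gradient is H\"older continuous on each side of the thin space with exponent $\min\{\alpha,1\}/2$ if $\alpha\ne1$, and one logarithm is lost if $\alpha=1$. The result extends to Dini-type gauges, variable coefficients, curved thin spaces and nonzero obstacles. Examples show that both the modulus and the Dini condition are sharp. The main tool is a convexity formula for solutions.
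\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The parabolic thin obstacle (or Signorini) problem}
Let $n\ge2$ and $Q_1=B_1\times(-1,0]\subset\R^n\times\R$. The \emph{thin space} is a graph $\cM=\{(x,t):x_n=g(x')\}$ with $g(0)=0$. It cuts $Q_1$ into the two parts $\Omega^\pm=Q_1\cap\{\pm(x_n-g(x'))>0\}$. Given a \emph{thin obstacle} $\psi(x',t)$ and a symmetric uniformly elliptic matrix $A(x,t)$, the parabolic Signorini problem asks for a function $U$ with $U\ge\psi$ on $\cM$ and
\[
\int_{Q_1}\pa_tU\,\vp+\mean{A\D U,\D\vp}\ge0
\]
for all test functions $\vp$ in $Q_1$ such that $U+\vp\ge\psi$ on $\cM$. Here and below, a \emph{test function} in a cylinder $\mathcal O\times(t_1,t_2]$ is an element of $L^2(t_1,t_2;W^{1,2}_0(\mathcal O))$.

H\"older continuity of $\D U$ on each side of $\cM$ goes back to Ural'tseva and Arkhipova \cite{Ura85,AU96}. For the heat operator and a flat thin space, Danielli, Garofalo, Petrosyan and To \cite{DGPT17} proved that $U\in H^{3/2,3/4}$. The solution $\Re(x_1+i|x_n|)^{3/2}$ shows that this is optimal. Arya and Shi \cite{AS24} treated coefficients in $W^{1,1}_p$ and source terms in $L^p$. They obtained $H^{3/2,3/4}$ for $p>2(n+2)$, and the modulus $r^{1-(n+2)/p}\log^2(1/r)$ for the gradient when $n+2<p\le2(n+2)$. In the elliptic problem, R\"uland and Shi \cite{RS17} reached $C^{0,\gamma}$ coefficients. There, solutions are $C^{1,\min\{\gamma,1/2\}}$ for $\gamma\neq1/2$, with a logarithmic loss at $\gamma=1/2$ which they showed to be necessary.

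\subsection{Almost minimizers}
Almost minimizers originate in the work of Anzellotti \cite{Anz83}. For the parabolic Signorini problem they were introduced by Jeon and Petrosyan \cite{JP22}. We use a slightly wider version of their definition. Let $\cW(Q_1)$ be the space of $U\in W^{1,0}_2(Q_1)$ with $\pa_tU\in L^2(-1,0;W^{-1,2}(B_1))$; integrals involving $\pa_tU$ are duality pairings. For $z_0=(x_0,t_0)$ put
\[
F_r(z_0)=\bigl(x_0+A^{1/2}(z_0)B_r\bigr)\times(t_0-r^2,t_0].
\]

\begin{definition}\label{def:am}
Let $0<r_0\le1$, $\kappa\ge0$, and let $\omega:(0,r_0)\to[0,\infty)$ be a gauge function. We call $U\in\cW(Q_1)$ an \emph{almost minimizer} if $U\ge\psi$ on $\cM$ and
\begin{equation}\label{eq:am}
\int_{F_r(z_0)}(1-\omega(r))\mean{A\D U,\D U}+2\pa_tU(U-V)\le\int_{F_r(z_0)}(1+\omega(r))\mean{A\D V,\D V}+\omega(r)\kappa^2
\end{equation}
whenever $r<r_0$, $F_r(z_0)\Subset Q_1$, $V-U$ is a test function in $F_r(z_0)$, and $V\ge\psi$ on $\cM$.
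\end{definition}

The definition in \cite{JP22} is the case $\kappa=0$, $\pa_tU\in L^2$. The main theorem of that paper assumes $g=0$, $\psi=0$, $\omega(r)=r^\alpha$ with $0<\alpha<1$, and $A\in H^{\alpha,\alpha/2}$. It states that $U\in H^{\sigma,\sigma/2}$ for all $\sigma<1$, and that $\D U\in H^{\beta,\beta/2}$ on each side of the thin space with
\begin{equation}\label{eq:oldbeta}
\beta=\frac{\alpha}{4(2n+4+\alpha)}.
\end{equation}
The time-independent case had been treated in \cite{JP21,JPS20}. In the sequel \cite{JP24}, Jeon and Petrosyan add even symmetry and a Gaussian-weighted almost minimality condition. They then obtain growth of order $3/2$ at regular free boundary points and the regularity of the regular set. As far as we know, the optimal exponent for the gradient had not been determined, even for time-independent almost minimizers.

\subsection{Main results and structure of the paper}
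Our first theorem replaces \eqref{eq:oldbeta} with the optimal exponent, which does not depend on the dimension.

\begin{maintheorem}\label{thm:I}
Let $U$ be an almost minimizer in $Q_1$ with $g=0$, $\psi=0$ and $\omega(r)=r^\alpha$, $\alpha>0$. Assume $A\in H^{\gamma,\gamma/2}(Q_1)$, where $\gamma=\min\{\alpha/2,1\}$.
\begin{enumerate}
\item If $\alpha<1$, then $U\in H^{1+\beta,(1+\beta)/2}_{\rm loc}(Q_1^\pm\cup Q_1')$ with $\beta=\alpha/2$.
\item If $\alpha=1$, then $\D U$ has the modulus of continuity $Cr^{1/2}\log(e/r)$ locally in $Q_1^\pm\cup Q_1'$.
\item If $\alpha>1$, then $U\in H^{3/2,3/4}_{\rm loc}(Q_1^\pm\cup Q_1')$.
\end{enumerate}
In each case the modulus of continuity of $\D U$ is optimal, even for $A\equiv I$.
\end{maintheorem}

The three cases are instances of one estimate. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\eta$ on $[0,\infty)$ with $\eta(0)=0$ and $\eta(1)=1$. For $0<r\le1$ let
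\begin{equation}\label{eq:heta}
\mathcal I(r)=\int_0^r\frac{\eta(s)}{s}\,ds,\qquad S(r)=1+\int_r^1\frac{\eta(s)}{s^{3/2}}\,ds,\qquad \heta(r)=\mathcal I(r)+r^{1/2}S(r),
\end{equation}
and let $\heta(r)=\heta(1)$ for $r>1$. The modulus is \emph{Dini} if $\mathcal I(1)<\infty$. For $\vartheta=\eta$ or $\vartheta=\heta$, let $H^{1,\vartheta}$ be the space with norm
\[
\|f\|_{H^{1,\vartheta}}=\sup|f|+\sup|\D f|+\sup\frac{|\D f(z)-\D f(z')|}{\vartheta(\|z-z'\|)}+\sup\frac{|f(x,t)-f(x,t')|}{|t-t'|^{1/2}\vartheta(|t-t'|^{1/2})}.
\]
For $\vartheta(r)=r^\beta$ with $0<\beta<1$ this is $H^{1+\beta,(1+\beta)/2}$. Our assumptions on the data are that, for some $M\ge1$,
\begin{equation}\label{eq:H}
\begin{gathered}
M^{-1}I\le A\le MI,\qquad |A(z)-A(z')|\le M\eta(\|z-z'\|),\qquad \psi\in H^{1,\eta}(\R^{n-1}\times\R),\\
|\D g|\le M,\qquad |\D g(x')-\D g(y')|\le M\eta(|x'-y'|).
\end{gathered}
\end{equation}

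\begin{maintheorem}\label{thm:II}
Let $\eta$ be a Dini modulus, assume \eqref{eq:H}, and let $U$ be an almost minimizer in $Q_1$ with $\omega\le M\eta^2$. Then for every $0<\varrho<1$,
\[
\|U\|_{H^{1,\heta}(Q_\varrho\cap\Omega^\pm)}\le C\bigl(\|U\|_{W^{1,0}_2(Q_1)}+\|\psi\|_{H^{1,\eta}}+\kappa\bigr),\qquad C=C(n,\eta,M,r_0,\varrho).
\]
In particular, $U\in H^{3/2,3/4}(Q_\varrho\cap\Omega^\pm)$ if $\int_0^1\eta(s)s^{-3/2}\,ds<\infty$.
\end{maintheorem}

This is sharp for every $\eta$.

\begin{maintheorem}\label{thm:III}
Let $\eta$ be any modulus, and take $A\equiv I$, $g=0$, $\psi=0$, $\kappa=0$, $\omega=\eta^2$. There are time-independent almost minimizers $u_1,u_2$ in $Q_1$ with the following properties.
\begin{enumerate}
\item If $\eta$ is not Dini, then $\D u_1$ is unbounded near the origin.
\item If $\eta$ is Dini, then $\sum_{i=1}^2|\D u_i(-re_1)-\D u_i(0)|\ge c\,\heta(r)$ for $0<r<1$, where $c>0$ and the gradients are limits from $\{x_n>0\}$.
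\end{enumerate}
\end{maintheorem}

Solutions with $H^{\gamma,\gamma/2}$ coefficients are almost minimizers with gauge $Cr^{2\gamma}$. This gives the parabolic counterpart of the regularity theorem of R\"uland and Shi.

\begin{corollary}\label{cor:sol}
Let $0<\gamma<1$ and assume \eqref{eq:H} with $\eta(r)=r^\gamma$. Let $\mathbf f\in H^{\gamma,\gamma/2}(Q_1)$, $f\in L^{(n+2)/(1-\gamma)}(Q_1)$ and $b\in L^\infty(-1,0;L^{n/(1-\gamma)}(B_1))$. Suppose that $U\in\cW(Q_1)$, $U\ge\psi$ on $\cM$, and
\[
\int_{Q_1}\pa_tU\,\vp+\mean{A\D U+\mathbf f,\D\vp}+(\mean{b,\D U}-f)\vp\ge0
\]
for all test functions with $U+\vp\ge\psi$ on $\cM$. If $\gamma\ne1/2$, then $U\in H^{1+\beta,(1+\beta)/2}(Q_\varrho\cap\Omega^\pm)$ for all $\varrho<1$, with $\beta=\min\{\gamma,1/2\}$. If $\gamma=1/2$, then $\D U$ has the modulus $Cr^{1/2}\log(e/r)$ in these sets.
\end{corollary}

No derivative of $A$ is needed here. The setting of \cite[Theorem 1]{AS24} is included after an even reflection, which the off-diagonal condition of that paper permits. In that setting the corollary removes the factor $\log^2(1/r)$ for $p<2(n+2)$, and lowers it to $\log(1/r)$ for $p=2(n+2)$. We do not study the free boundary in this paper.

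An iteration of Campanato type loses a constant at each step, so it cannot reach the exponent $1/2$. We get past this with the following fact (Theorem~\ref{thm:convex}). If $v$ is an even global solution for the heat operator with zero obstacle, and $G$ is the backward heat kernel, then
\[
r\longmapsto\frac1{r^2}\int_{\R^n}v(x,-r^2)^2G(x,-r^2)\,dx\quad\text{is convex.}
\]
This holds at every point of the thin space and contains no constant. It involves only $L^2$ norms, so it passes to almost minimizers with a summable error. The passage relies on a weighted comparison estimate, which we deduce from the unweighted condition \eqref{eq:am}.

Several ideas are borrowed. Comparison with replacements at a single point, and the freezing of coefficients, follow \cite{JP22,JPS20}. The Gaussian norm comes from \cite{Poo96,DGPT17}, and the view of the problem as a gradient flow of the Weiss energy comes from Shi \cite{Shi20}. The decomposition in Lemma~\ref{lem:static} is adapted from Colombo, Spolaor and Velichkov \cite{CSV20}. That lemma is a Gaussian analogue of Carducci's epiperimetric inequality for negative energies \cite{Car23}. A Dini condition on $\sqrt\omega$ is familiar for almost minimizers without constraints; see \cite{DGG00}.

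\medskip
The sections are arranged as follows.
\begin{itemize}
\item[-] Section~\ref{sec:cal} contains the iteration lemma and the estimate away from the thin space.
\item[-] Section~\ref{sec:lip} contains the comparison estimate and a Lipschitz bound at points of the thin space.
\item[-] In Section~\ref{sec:opt} we prove the convexity formula and the optimal estimate at such points.
\item[-] In Section~\ref{sec:var} we reduce general data to these pointwise results and prove Theorems~\ref{thm:I} and~\ref{thm:II}.
\item[-] Appendix~\ref{sec:ex} contains the proofs of Theorem~\ref{thm:III} and Corollary~\ref{cor:sol}.
\end{itemize}

\subsection{Notation}
We write $x=(x',x_n)$, $z=(x,t)$, $\|z\|=(|x|^2+|t|)^{1/2}$, and $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$. The center is omitted when it is the origin. We put $\Pi=\{x_n=0\}$, $Q_r'=Q_r\cap\Pi$ and $Q_r^\pm=Q_r\cap\{\pm x_n>0\}$. The space $W^{1,0}_2$ consists of the $f$ with $f,\D f\in L^2$, and $W^{1,1}_2$ requires $\pa_tf\in L^2$ as well. The parabolic H\"older spaces are denoted by $H^{l,l/2}$. The even and odd parts of $f$ in $x_n$ are $f^*$ and $f^\sharp$.

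A modulus satisfies $\eta(\lambda r)\le\lambda\eta(r)$ for $\lambda\ge1$, and $r\le\eta(r)\le\mathcal I(r)$ for $r\le1$. The formula
\[
\heta(r)=r^{1/2}+\int_0^1\min\{1,(r/s)^{1/2}\}\,\frac{\eta(s)}s\,ds,\qquad r\le1,
\]
shows that $\heta$ is nondecreasing and that $r^{-1/2}\heta(r)$ is nonincreasing.

Let $\cA$ be the space of affine functions of $x$, and let $\cP=\cA+\R|x_n|$. We use the norms and excesses
\begin{gather*}
\|f\|_{z_0,r}=\Bigl(\fint_{Q_r(z_0)}r^{-2}f^2+|\D f|^2\Bigr)^{1/2},\qquad\|f\|_r=\|f\|_{0,r},\\
E(f,r)=\min_{p\in\cP}\|f-p\|_r,\qquad E_0(f,r)=\min_{p\in\cA}\|f-p\|_r.
\end{gather*}
We have $\|f\|_{\theta r}\le\theta^{-(n+4)/2}\|f\|_r$ for $\theta\le1$, and $E(f,r)^2=E(f^*,r)^2+E(f^\sharp,r)^2$. The minimizer $p$ is even or odd if $f$ is. For $p=a+b\cdot x+c|x_n|$, the norm $\|p\|_r$ is comparable to $|a|/r+|b|+|c|$. Hence
\begin{equation}\label{eq:pnorm}
\|p\|_R\le C(n)\|p\|_r\qquad\text{for }p\in\cP,\ r\le R.
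\end{equation}

\section{Almost caloric functions}\label{sec:cal}

In Sections~\ref{sec:cal}--\ref{sec:opt} we fix a Dini modulus $\eta$, a number $K\ge1$, and a function $u\in\cW(Q_1)$ with $\|u\|_{W^{1,0}_2(Q_1)}\le K$. Unless indicated otherwise, constants depend only on $n$, $\eta$ and $K$. Let
\[
D(r)=\sup_{r\le\rho\le1}\Bigl(\fint_{Q_\rho}1+|\D u|^2\Bigr)^{1/2}.
\]
We use almost minimality only through the inequality
\begin{equation}\label{eq:lin}
\int_{Q_r}\pa_tu\,\vp+\D u\cdot\D\vp\ge-s\int_{Q_r}|\D\vp|^2-\frac Ks\,\eta(r)^2D(r)^2r^{n+2}\qquad\text{for all }0<s\le1.
\end{equation}
It will be derived from \eqref{eq:am} in Section~\ref{sec:var}.

\begin{definition}[Almost caloric property at the origin]
Let $0<d\le1$. The function $u$ has the \emph{almost caloric property up to scale $d$} if \eqref{eq:lin} holds for all $r\le d$ and all test functions $\vp$ in $Q_r$.
\end{definition}

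We begin with an estimate for caloric functions.

\begin{proposition}\label{prop:cal}
Let $v\in L^2(Q_{r/2})$ be caloric. Let $q=q(x)$ be affine on each of the half-spaces $\{\pm x_n>0\}$, possibly with a jump on $\Pi$. Then for $0<\theta\le1/4$,
\[
E_0(v,\theta r)\le C(n)\,\frac\theta r\Bigl(\fint_{Q_{r/2}}|v-q|^2\Bigr)^{1/2}.
\]
In particular, $E_0(v,\theta r)\le C(n)\theta E(v,r)$ if also $v\in W^{1,0}_2(Q_r)$.
\end{proposition}

\begin{proof}
Take $r=1$. The functions $q$ form a finite-dimensional space, and $q$ is caloric only if $q\in\cA$. On this space, the $L^2(Q_{1/2})$-distances to $\cA$ and to the closed subspace of caloric functions are therefore seminorms with the same kernel. Thus they are equivalent, and there is $\ell\in\cA$ with $\|v-\ell\|_{L^2(Q_{1/2})}\le C\|v-q\|_{L^2(Q_{1/2})}$. Now apply the interior derivative estimates and Taylor's formula to $v-\ell$.
\end{proof}

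The next lemma is used both on and off the thin space.

\begin{lemma}\label{lem:iter}
Let $0<d\le1$, $0<\theta\le1/2$ and $K_1\ge1$. Let either $e(r)=E(u,r)$ and $\mathcal V=\cP$, or $e(r)=E_0(u,r)$ and $\mathcal V=\cA$.
\begin{enumerate}
\item Suppose that $e(d)+D(d)\le K_1$ and $e(\theta r)\le\frac12e(r)+K_1\eta(r)D(r)$ for $r\le d$. Then $D\le C$ on $(0,1]$, and there is $p\in\mathcal V$ with $\|u-p\|_r\le C(e(r)+\mathcal I(r))$ for $r\le d$.
\item Suppose that $e(\theta r)\le\theta^{1/2}e(r)+K_1\eta(r)$ for $r\le d$. Then $e(r)\le Cr^{1/2}(d^{-1/2}e(d)+S(r))$ for $r\le d$.
\end{enumerate}
Here $C=C(n,\eta,\theta,K_1)$ does not depend on $d$.
\end{lemma}

\begin{proof}
For $R\le d$ let $\rho_k=\theta^kR$ and $e_k=e(\rho_k)$, and let $p_k\in\mathcal V$ be the minimizer at scale $\rho_k$. Then $\|p_{k+1}-p_k\|_{\rho_{k+1}}\le Ce_k$ and $\sum_k\eta(\rho_k)\le C\mathcal I(R)$.

(1) Summing the hypothesis gives
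\begin{equation}\label{eq:sum}
\sum_{k=0}^me_k\le2e(R)+C\mathcal I(R)D(\rho_m).
\end{equation}
We have $\sup|\D p_0|\le C(e(R)+D(R))$, $\sup|\D(p_{k+1}-p_k)|\le Ce_k$, and $(\fint_{Q_{\rho_k}}|\D u|^2)^{1/2}\le e_k+\sup|\D p_k|$. It follows that
\[
D(\rho_m)\le C(e(R)+D(R))+C_0\mathcal I(R)D(\rho_m),
\]
with $C_0$ independent of $R$ and $m$. Fix $R_0$ with $C_0\mathcal I(R_0)\le1/2$ and take $R=\min\{d,R_0\}$. Then $e(R)+D(R)\le C$, and so $D\le C$.

Now let $R\le d$ be arbitrary. By \eqref{eq:sum} and \eqref{eq:pnorm}, $p_k$ converges to some $p\in\mathcal V$, and $\|u-p\|_R\le C(e(R)+\mathcal I(R))$. Starting from $\rho_k$ instead of $R$ gives the same limit, so $\|u-p\|_r\to0$ as $r\to0$. By \eqref{eq:pnorm} this property determines $p$. Hence $p$ does not depend on $R$.

(2) Take $R=d$. Then
\[
\rho_k^{-1/2}e_k\le d^{-1/2}e(d)+C\sum_{j<k}\eta(\rho_j)\rho_j^{-1/2}\le d^{-1/2}e(d)+CS(\rho_k).
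\]
For $\rho_{k+1}<r\le\rho_k$, use $e(r)\le Ce_k$ and $S(\rho_k)\le S(r)$.
\end{proof}

\begin{theorem}\label{thm:cal}
Suppose that $u$ has the almost caloric property up to scale $d$, that $D(d)\le K$, and that $E_0(u,d)\le K\heta(d)$. Then there is $\ell\in\cA$ with $\|u-\ell\|_r\le C\heta(r)$ for $r\le d$. The constant does not depend on $d$.
\end{theorem}

\begin{proof}
Let $r\le d$. By the linear theory there is a test function $f$ in $Q_r$ with $f(\cdot,-r^2)=0$ and $\pa_tf-\Delta f=\Delta u-\pa_tu$. Then $v=u+f$ is caloric, and
\[
\int_{Q_r}\pa_tu\,f+\D u\cdot\D f=-\int_{Q_r}\bigl(\pa_tf\,f+|\D f|^2\bigr)\le-\int_{Q_r}|\D f|^2.
\]
Take $\vp=f$ and $s=1/2$ in \eqref{eq:lin}, and use the Poincar\'e inequality on time slices. This gives $\|u-v\|_r\le C\eta(r)D(r)$. By Proposition~\ref{prop:cal},
\[
E_0(u,\theta r)\le C\theta E_0(u,r)+C\theta^{-(n+4)/2}\eta(r)D(r),\qquad\theta\le1/4.
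\]
Fix $\theta\le1/4$ with $C\theta\le\theta^{1/2}$. Apply Lemma~\ref{lem:iter}(1), then Lemma~\ref{lem:iter}(2), and use $(r/d)^{1/2}\heta(d)\le\heta(r)$.
\end{proof}

\section{Lipschitz regularity of almost minimizers}\label{sec:lip}

In this section and the next, a \emph{solution} in $Q_r$ is a function $v\in W^{1,1}_2(Q_r)$ that solves the Signorini problem with $A\equiv I$, $g=0$, $\psi=0$. If $v$ is a solution, then $v^\sharp$ is caloric and $v^*$ is a solution. We use the following known result; see \cite[Theorem 9.1]{DGPT17} and \cite[Theorem 1]{BDGP20}. The estimate is recorded in this form in \cite[Section 3]{JP22}.

\begin{theorem}\label{thm:known}
If $v$ is a solution in $Q_1$ and $\rho<1$, then
\[
\|v\|_{H^{3/2,3/4}(Q_\rho^\pm\cup Q_\rho')}\le C(n,\rho)\|v\|_{L^2(Q_1)}.
\]
Moreover, $v$ is caloric outside $\Pi\cap\{v=0\}$, and the jump $[\pa_nv]=\pa_nv(x',0+,t)-\pa_nv(x',0-,t)$ satisfies $[\pa_nv]\le0$ and $v\,[\pa_nv]=0$ on $Q_1'$.
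\end{theorem}

We need a version in which the excess appears on both sides.

\begin{proposition}\label{prop:decay}
There are $\delta,C>0$, depending only on $n$, such that the following holds for every solution $v$ in $Q_r$ and every $0<\theta\le1/4$.
\begin{enumerate}
\item If $v$ is even and $E(v,r)\le\delta\|v\|_r$, then $E(v,\theta r)\le C\theta E(v,r)$.
\item In all cases, $E(v,\theta r)\le C\theta^{1/2}E(v,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $r=1$. We claim that for small $\delta$ the hypothesis of (1) implies that either $v>0$ on $Q'_{1/2}$ or $v=0$ on $Q'_{1/2}$. Otherwise there are even solutions $v_j$ satisfying neither alternative, with $\|v_j\|_1=1$ and $E(v_j,1)\to0$. A subsequence converges in $W^{1,0}_2(Q_1)$ to a nonzero function $p=a+b\cdot x'+c|x_n|$. By Theorem~\ref{thm:known}, $v_j$ and $\D v_j$ converge uniformly in $Q_\rho^+\cup Q_\rho'$ for every $\rho<1$. Hence $a+b\cdot x'\ge0$ in $B_1\cap\Pi$, and $c\le0$. If $c<0$, then $[\pa_nv_j]<0$ on $Q'_{1/2}$ for large $j$, so $v_j=0$ there. If $c=0$, then $a\ge|b|$ and $a>0$, so $v_j>0$ on $Q'_{1/2}$ for large $j$. Both cases give a contradiction.

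If $v>0$ on $Q'_{1/2}$, then $v$ is caloric in $Q_{1/2}$, and (1) follows from Proposition~\ref{prop:cal}. If $v=0$ on $Q'_{1/2}$, then $\tilde v=\operatorname{sgn}(x_n)v$ is caloric in $Q_{1/2}$. Apply Proposition~\ref{prop:cal} with $q=\operatorname{sgn}(x_n)p$, where $p$ is the minimizer in $E(v,1)$. Since $\tilde v$ is odd, we get a number $c$ with
\[
\bigl\|v-c|x_n|\bigr\|_\theta=\|\tilde v-cx_n\|_\theta\le C\theta E(v,1).
\]
This proves (1).

If $v$ is even and $E(v,1)>\delta\|v\|_1$, then Theorem~\ref{thm:known} gives $E(v,\theta)\le C\theta^{1/2}\|v\|_1\le C\delta^{-1}\theta^{1/2}E(v,1)$. So (2) holds for even solutions. In general, apply this to $v^*$ and apply Proposition~\ref{prop:cal} to $v^\sharp$.
\end{proof}

Our replacements solve a Cauchy problem in all of $\R^n$. Let $\cK=\{f\in W^{1,2}(\R^n):f\ge0\text{ on }\Pi\}$. This set is dense in $L^2(\R^n)$. By \cite[Theorems 3.2 and 3.6]{Bre73}, for each $t_0<0$ and $v_0\in L^2(\R^n)$ there is a unique
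\[
v\in C([t_0,0];L^2(\R^n))\cap L^2(t_0,0;W^{1,2}(\R^n))
\]
with $v(\cdot,t_0)=v_0$ and $\pa_tv\in L^2(\R^n\times(t_1,0))$ for all $t_1>t_0$, such that for a.e.\ $t$ we have $v(\cdot,t)\in\cK$ and
\begin{equation}\label{eq:global}
\int_{\R^n}\pa_tv\,(f-v)+\D v\cdot\D(f-v)\ge0\qquad\text{for all }f\in\cK.
\end{equation}
We call $v$ a \emph{global solution} on $(t_0,0]$. Its even part is again a global solution.

\begin{definition}[Almost Signorini property at the origin]
The function $u$ has the \emph{almost Signorini property} if $u\ge0$ on $Q_1'$ and \eqref{eq:lin} holds for all $r\le1$ and all test functions $\vp$ in $Q_r$ with $u+\vp\ge0$ on $Q_r'$.
\end{definition}

Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. Let $\bar u=\chi u$, extended by zero. Then $\bar u\in C([-1,0];L^2(\R^n))$. For $r\le1/8$, the \emph{replacement of $u$ at scale $r$} is the global solution on $(-4r^2,0]$ with initial value $\bar u(\cdot,-4r^2)$.

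\begin{proposition}\label{prop:comp}
Suppose that $u$ has the almost Signorini property, and let $v$ be its replacement at scale $r\le1/8$. Then
\begin{equation}\label{eq:comp}
\int_{-4r^2}^0\int_{\R^n}\frac{r^{-2}|v-\bar u|^2+|\D(v-\bar u)|^2}{(1+|x|/r)^{n+5}}\,dx\,dt\le C\eta(r)^2D(r)^2r^{n+2}.
\end{equation}
In particular, $\|u-v\|_r\le C\eta(r)D(r)$.
\end{proposition}

\begin{proof}
Put $f=v-\bar u$ and $\mathcal E=\eta(r)^2D(r)^2r^{n+2}$. For $j\ge1$ let $R_j=2^jr$ and $\chi_j(x)=\chi(x/R_j)$, and define
\[
w=\sum_{j\ge1}2^{-j(n+5)}\chi_j^2.
\]
Then $c(1+|x|/r)^{-n-5}\le w\le1$. Since $\chi_{j+1}=1$ on the support of $\chi_j$, we also have $|\D w|\le Cw/r$. Fix $-4r^2<t_1<t_2\le0$. Integrals below are over $\R^n\times(t_1,t_2)$, and test functions are extended by zero to other times. Write $\cL(\xi)=\int\pa_t\bar u\,\xi+\D\bar u\cdot\D\xi$.

We claim that $\xi_j=\chi_j^2f$ satisfies
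\begin{equation}\label{eq:piece}
\cL(\xi_j)\ge-Cs\int\bigl(|\D\xi_j|^2+\xi_j^2\bigr)-\frac Cs\,2^{j(n+4)}\mathcal E,\qquad0<s\le1.
\end{equation}

\medskip\noindent\emph{Case 1.} Suppose $R_j\le1/2$. Then $\bar u=u$ in $Q_{R_j}$, and $u+\xi_j=(1-\chi_j^2)u+\chi_j^2v\ge0$ on $\Pi$. Use \eqref{eq:lin} in $Q_{R_j}$ with $\vp=\xi_j$. The claim follows because $\eta(R_j)\le2^j\eta(r)$ and $D(R_j)\le D(r)$.

\medskip\noindent\emph{Case 2.} Suppose $R_j>1/2$. The function $\vp=\chi\xi_j$ is admissible in $Q_1$, because $u+\vp=(1-\chi^2\chi_j^2)u+\chi\chi_j^2v$. Moreover,
\[
\cL(\xi_j)=\int\pa_tu\,\vp+\D u\cdot\D\vp+u\D\chi\cdot\D\xi_j-\xi_j\D u\cdot\D\chi.
\]
By \eqref{eq:lin} in $Q_1$ and Young's inequality, $\cL(\xi_j)\ge-Cs\int(|\D\xi_j|^2+\xi_j^2)-C/s$. Since $r\le\eta(r)$, we have $1\le CR_j^{n+4}\le C2^{j(n+4)}\mathcal E$. This proves \eqref{eq:piece}.

\medskip
Note that $|\D\xi_j|^2+\xi_j^2\le C\chi_j^2(|\D f|^2+r^{-2}f^2)$. Multiplying \eqref{eq:piece} by $2^{-j(n+5)}$ and summing, we obtain
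\[
\cL(wf)\ge-Cs\int\bigl(|\D f|^2+r^{-2}f^2\bigr)w-\frac Cs\,\mathcal E.
\]
On the other hand, $v-wf=(1-w)v+w\bar u\in\cK$ for a.e.\ $t$. So \eqref{eq:global} gives $\int\pa_tv\,wf+\D v\cdot\D(wf)\le0$. Subtract the two inequalities, use $|\D w|\le Cw/r$, and fix $s$ small. This yields
\[
\int_{\R^n}f^2w\,dx\,\Big|_{t_1}^{t_2}+\int|\D f|^2w\le\frac C{r^2}\int f^2w+C\mathcal E.
\]
Let $t_1\to-4r^2$, where $f$ vanishes. Gronwall's inequality gives $\sup_t\int_{\R^n}f^2w\,dx\le C\mathcal E$, and \eqref{eq:comp} follows.
\end{proof}

\begin{theorem}\label{thm:lip}
Suppose that $u$ has the almost Signorini property. Then $D\le C$ on $(0,1]$, and there is $p\in\cP$ such that for $r\le1/8$,
\[
\|u-p\|_r\le C\bigl(E(u,r)+\mathcal I(r)\bigr),\qquad E(u^\sharp,r)\le Cr^{1/2}S(r).
\]
\end{theorem}

\begin{proof}
Let $v$ be the replacement at scale $r\le1/8$. It is a solution in $Q_r$. By Propositions~\ref{prop:decay}(2) and~\ref{prop:comp},
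\[
E(u,\theta r)\le C\theta^{1/2}E(u,r)+C\theta^{-(n+4)/2}\eta(r)D(r).
\]
Fix $\theta$ small and apply Lemma~\ref{lem:iter}(1) with $d=1/8$. This gives the first two assertions. Since $v^\sharp$ is caloric and $D\le C$, Proposition~\ref{prop:cal} gives
\[
E(u^\sharp,\theta r)\le C\theta E(u^\sharp,r)+C\theta^{-(n+4)/2}\eta(r).
\]
The last assertion follows from Lemma~\ref{lem:iter}(2), applied to $u^\sharp$.
\end{proof}

\section{Optimal regularity of almost minimizers}\label{sec:opt}

We still have to estimate the even part of $u$. Let $G(x,t)=(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}$ for $t<0$. Put $G_1(y)=G(y,-1)$ and $d\mu=G_1\,dy$. On $W^{1,2}(\mu)$ consider the bilinear form of the Weiss energy,
\[
B(f_1,f_2)=\int_{\R^n}\Bigl(2\D f_1\cdot\D f_2-\frac32f_1f_2\Bigr)d\mu.
\]
Let $\cK_\mu=\{f\in W^{1,2}(\mu):f\ge0\text{ on }\Pi\}$ and $\zeta(y)=|y_n|$. Then $\int\zeta^2d\mu=2$ and $B(\zeta,\zeta)=-1$.

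\begin{lemma}\label{lem:static}
If $V\in\cK_\mu$ is even in $y_n$, then $B(V,V)+B(V,\zeta)^2\ge0$.
\end{lemma}

\begin{proof}
For a unit vector $e\in\R^{n-1}$ let $h_e(y)=\Re(y'\cdot e+i|y_n|)^{3/2}$. This function is harmonic off $\Pi$ and homogeneous of degree $3/2$. On $\Pi$ we have $h_e=(y'\cdot e)_+^{3/2}$ and $[\pa_nh_e]=-3(y'\cdot e)_-^{1/2}$, where $s_\pm=\max\{\pm s,0\}$. Integration by parts gives
\[
B(h_e,f)=6\int_\Pi(y'\cdot e)_-^{1/2}f\,G_1\,dy',\qquad f\in\cK_\mu.
\]
Hence $B(h_e,h_e)=B(h_e,\zeta)=0$ and $B(h_e,V)\ge0$.

By symmetry, $\int h_e\,y'\,d\mu=c_ne$. The constant $c_n$ is positive, because $\int_0^\pi\cos(3\phi/2)\cos\phi\,d\phi=6/5$. So we can choose $a\ge0$ and $e$ such that $V-ah_e$ is orthogonal to $y_1,\dots,y_{n-1}$ in $L^2(\mu)$. Next choose $b\in\R$ such that
\[
w=V-ah_e-b\zeta
\]
has mean zero. Then $w$ is orthogonal to all affine functions, since $\zeta$ is orthogonal to $y_1,\dots,y_{n-1}$ and $w$ is even in $y_n$.

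The operator $-2\Delta+y\cdot\D$ in $L^2(\mu)$ has eigenvalues $0,1,2,\dots$, and its first two eigenspaces span the affine functions. Thus $2\int|\D w|^2d\mu\ge2\int w^2d\mu$, and so $B(w,w)\ge0$. Also $B(h_e,w)=B(h_e,V)\ge0$. Therefore
\[
0\le2aB(h_e,w)+B(w,w)=B(V-b\zeta,V-b\zeta)=B(V,V)-2bB(V,\zeta)-b^2.
\]
The right-hand side is at most $B(V,V)+B(V,\zeta)^2$.
\end{proof}

\begin{theorem}[Convexity formula]\label{thm:convex}
Let $v$ be an even global solution on $(-R^2,0]$. Then the function
\[
\Phi(r)=\frac1{r^2}\int_{\R^n}v(x,-r^2)^2G(x,-r^2)\,dx
\]
is convex on $(0,R)$.
\end{theorem}

For a solution homogeneous of degree $\lambda$, $\Phi$ is a multiple of $r^{2\lambda-2}$. This power fails to be convex exactly when $1<\lambda<3/2$. So the formula is a quantitative form of the known gap between these two homogeneities.

\begin{proof}
Put $r=e^{-\tau}$ and $V(y,\tau)=e^{3\tau/2}v(e^{-\tau}y,-e^{-2\tau})$. Primes denote $\tau$-derivatives. We have
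\[
V'=\tfrac32V-y\cdot\D V+2e^{-\tau/2}(\pa_tv)(e^{-\tau}y,-e^{-2\tau}).
\]
Since $(1+|y|^2)G_1$ is bounded, $V$ is locally of class $W^{1,2}$ in $\tau$ with values in $L^2(\mu)$.

For $f\in\cK_\mu$, the function $(1-G_1)V+G_1f$ belongs to $\cK$, because $0\le G_1\le1$. Use it, after rescaling, in \eqref{eq:global}. Since $\D G_1=-\frac y2G_1$, we find for a.e.\ $\tau$ that
\begin{equation}\label{eq:flow}
\int V'(f-V)\,d\mu+B(V,f-V)\ge0\qquad\text{for all }f\in\cK_\mu.
\end{equation}
Let $\mathcal J(f)=\int|\D f|^2d\mu$ for $f\in\cK_\mu$, and $\mathcal J=+\infty$ elsewhere in $L^2(\mu)$. This functional is convex and lower semicontinuous, and \eqref{eq:flow} says that $-V'+\frac32V\in\pa\mathcal J(V)$. By the chain rule for subdifferentials \cite[Lemma 3.3]{Bre73}, $\mathcal J(V)$ is locally absolutely continuous, with derivative $\int(-V'+\frac32V)V'\,d\mu$. Hence
\[
\frac d{d\tau}B(V,V)=-2\int(V')^2d\mu.
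\]

Let $Z(\tau)=\int V^2d\mu$. Taking $f=0$ and $f=2V$ in \eqref{eq:flow} gives $Z'=-2B(V,V)$. Thus $Z'$ is locally absolutely continuous and $Z''=4\int(V')^2d\mu$. Taking $f=V\pm\zeta$ gives $B(V,\zeta)=-\int V'\zeta\,d\mu$. By Lemma~\ref{lem:static} and the Cauchy--Schwarz inequality,
\[
Z'=-2B(V,V)\le2\Bigl(\int V'\zeta\,d\mu\Bigr)^2\le4\int(V')^2d\mu=Z''.
\]
Finally, $\Phi=e^{-\tau}Z$, so $d\Phi/dr=Z-Z'$. This is nonincreasing in $\tau$, hence nondecreasing in $r$.
\end{proof}

We use the formula in an averaged form. Define
\[
\cH(f,r)=\int_{r/2}^r\frac1{\rho^3}\int_{\R^n}f(x,-\rho^2)^2G(x,-\rho^2)\,dx\,\frac{d\rho}\rho.
\]
Then $\cH(\cdot,r)^{1/2}$ is a seminorm, and
\begin{equation}\label{eq:Hbound}
\cH(f,r)\le\frac C{r^{n+5}}\int_{-r^2}^0\int_{\R^n}f^2e^{-|x|^2/(4r^2)}\,dx\,dt.
\end{equation}

\begin{corollary}\label{cor:three}
Let $v$ be an even global solution on $(-4r^2,0]$. Then
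\begin{gather}
\label{eq:three}\cH(v,r/4)-\cH(v,r/2)\ge2\bigl(\cH(v,r/2)-\cH(v,r)\bigr),\\
\label{eq:HtoE}E(v,\rho)\le C(n)\rho^{1/2}\cH(v,r)^{1/2}\qquad\text{for }\rho\le r/8.
\end{gather}
\end{corollary}

\begin{proof}
By convexity, $\Phi(\rho/2)\le\frac23\Phi(\rho/4)+\frac13\Phi(\rho)$. Multiplying by $6\rho^{-2}$ and integrating over $(r/2,r)$ gives \eqref{eq:three}.

Next fix $\sigma\in[r/2,r]$, and let $v_1\ge0$ solve the heat equation for $t>-\sigma^2$ with initial value $|v(\cdot,-\sigma^2)|$. Taking $f=\min\{v,v_1\}$ and $f=\max\{v,-v_1\}$ in \eqref{eq:global} shows that the $L^2$ norms of $(\pm v-v_1)_+$ are nonincreasing in time. Thus $|v|\le v_1$. For $(x,t)\in Q_{r/4}$ we have $|x|\le\sigma/2$ and $\frac34\sigma^2\le t+\sigma^2\le\sigma^2$. By the Cauchy--Schwarz inequality,
\[
v(x,t)^2\le\sigma^2\Phi(\sigma)\int_{\R^n}\frac{G(x-y,-t-\sigma^2)^2}{G(y,-\sigma^2)}\,dy\le C\sigma^2\Phi(\sigma).
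\]
Averaging in $\sigma$ gives $\sup_{Q_{r/4}}|v|\le Cr^{3/2}\cH(v,r)^{1/2}$. Now \eqref{eq:HtoE} follows from Theorem~\ref{thm:known}, applied in $Q_{r/4}$.
\end{proof}

We can now prove the optimal pointwise estimate.

\begin{theorem}\label{thm:point}
Suppose that $u$ has the almost Signorini property. Then there is $p\in\cP$ such that $\|u-p\|_r\le C\heta(r)$ for $r\le1/8$.
\end{theorem}

\begin{proof}
Let $f=\bar u^*$, and fix $0<\rho\le1/8$. Put
\[
S=S(\rho),\qquad X=\sup_{\rho\le r\le1/8}r^{-1/2}E(f,r)<\infty.
\]
By Theorem~\ref{thm:lip}, it suffices to show that $X\le CS$ with $C$ independent of $\rho$. We may assume $X\ge S\ge1$.

Choose $r_*\in[\rho,1/8]$ with $r_*^{-1/2}E(f,r_*)\ge X/2$. Write $r_k=2^{-k}$, and define $j$ by $r_{j+1}<r_*\le r_j$. Let $L,N\ge3$ be integers, to be fixed below in terms of $n$, $\eta$, $K$ only. Put
\[
m=j-L,\qquad l=m-N.
\]
If $l<3$, then $r_*\ge c(L,N)$, and so $X\le C(L,N)$. Assume therefore that $l\ge3$.

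For $3\le k\le m$, let $v_k$ be the even part of the replacement of $u$ at scale $r_k$, and let $\e_k=\eta(r_k)r_k^{-1/2}$. Since $\e_k\le C\int_{r_k}^{2r_k}\eta(s)s^{-3/2}ds$, we have $\sum_{k=3}^m\e_k\le CS$. By Proposition~\ref{prop:comp}, the bound $D\le C$, and \eqref{eq:Hbound},
\begin{equation}\label{eq:close}
\|f-v_k\|_{r_k}\le Cr_k^{1/2}\e_k,\qquad\cH(f-v_k,r_i)^{1/2}\le C\e_k\quad\text{for }i=k,k+1,k+2.
\end{equation}

\medskip\noindent\emph{Step 1.} Let $\delta$ be as in Proposition~\ref{prop:decay}, and suppose that $E(v_m,r_m)\le\delta\|v_m\|_{r_m}$. By part (1) of that proposition and \eqref{eq:close},
\[
\frac X2\le r_*^{-1/2}E(f,r_*)\le C\Bigl(\frac{r_*}{r_m}\Bigr)^{1/2}r_m^{-1/2}E(f,r_m)+C(L)\e_m\le C2^{-L/2}X+C(L)S.
\]
Fix $L$ so that $C2^{-L/2}\le1/4$. Then $X\le CS$ in this case. From now on we may assume $\|v_m\|_{r_m}<\delta^{-1}E(v_m,r_m)$. By \eqref{eq:close}, this implies
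\[
\|f\|_{r_m}\le Cr_m^{1/2}X.
\]

\medskip\noindent\emph{Step 2.} We extend this bound to larger scales. Let $p_k\in\cP$ be the minimizer in $E(f,r_k)$. Then $\|p_m\|_{r_m}\le\|f\|_{r_m}$, and $\|p_i-p_{i+1}\|_{r_{i+1}}\le Cr_i^{1/2}X$ for $3\le i<m$. By \eqref{eq:pnorm},
\[
\|f\|_{r_k}\le E(f,r_k)+\|p_k\|_{r_k}\le CX\sum_{i=k}^mr_i^{1/2}\le Cr_k^{1/2}X,\qquad3\le k\le m.
\]
In particular, $\int_{Q_{r_i}}f^2\le Cr_i^{n+5}X^2$ for $3\le i\le m$. Recall that $f$ vanishes for $|x|\ge1$ and that $\int_{Q_1}f^2\le C$. Splitting the integral in \eqref{eq:Hbound} into dyadic annuli, we obtain
\begin{equation}\label{eq:Hk}
\cH_k:=\cH(f,r_k)\le CX^2\sum_{i=0}^k2^{(k-i)(n+5)}e^{-c4^{k-i}}\le CX^2,\qquad3\le k\le m.
\end{equation}

\medskip\noindent\emph{Step 3.} We now use convexity to improve \eqref{eq:Hk} at the scale $r_l$. Let $3\le k\le m-2$. By \eqref{eq:close}, \eqref{eq:Hk} and $\e_k\le CX$, we have $|\cH(v_k,r_i)-\cH_i|\le C\e_kX$ for $i=k,k+1,k+2$. So \eqref{eq:three} shows that the differences $\Delta_k=\cH_{k+1}-\cH_k$ satisfy
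\[
\Delta_k\le\tfrac12\Delta_{k+1}+C\e_kX.
\]
Since $\Delta_{m-1}\le\cH_m\le CX^2$, iteration gives
\[
\Delta_k\le C2^{k-m}X^2+CX\sum_{i=k}^{m-2}2^{k-i}\e_i.
\]
Sum over $3\le k<l$ and use $\cH_3\le C$. We obtain
\[
\cH_l\le C2^{-N}X^2+CXS,
\]
where $C$ does not depend on $N$.

\medskip\noindent\emph{Step 4.} Since $r_*\le r_l/8$, we can apply \eqref{eq:HtoE} to $v_l$. Together with \eqref{eq:close}, this gives
\[
\frac X2\le C\cH(v_l,r_l)^{1/2}+r_*^{-1/2}\|f-v_l\|_{r_*}\le C2^{-N/2}X+C(XS)^{1/2}+C(N)S.
\]
Fix $N$ so that $C2^{-N/2}\le1/4$. By Young's inequality, $X\le CS$.
\end{proof}

\section{Almost minimizers with variable coefficients}\label{sec:var}

In this section $U$ is as in Theorem~\ref{thm:II}, and constants depend on $n$, $\eta$, $M$, $r_0$ and $\varrho$. Dividing $U$, $\psi$ and $\kappa$ by the same number, we may assume
\[
\|U\|_{W^{1,0}_2(Q_1)}+\|\psi\|_{H^{1,\eta}}+\kappa\le1.
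\]

\subsection{Extension of the obstacle}
The obstacle need not be differentiable in time. We therefore choose an extension whose time derivative is in divergence form.

\begin{lemma}\label{lem:ext}
There are functions $\Psi,\Theta$ on $\{|x_n|<M+1\}\subset\R^n\times\R$ such that $\Psi=\psi$ on $\Pi$, $\pa_t\Psi=\pa_n\Theta$ in the sense of distributions, and
\[
\|\Psi\|_{H^{1,\eta}}\le C,\qquad|\Theta|\le C,\qquad|\Theta(z)-\Theta(z')|\le C\eta(\|z-z'\|).
\]
\end{lemma}

\begin{proof}
Let $k(y',\tau)$ be a smooth compactly supported kernel, even in $y'$, with integral one. For $x_n\ne0$ define
\[
P(x,t)=\int\psi(x'+|x_n|y',t+x_n^2\tau)\,k(y',\tau)\,dy'd\tau,\qquad\Psi=\pa_n(x_nP),\qquad\Theta=x_n\pa_tP.
\]
Then $\pa_t\Psi=\pa_n\Theta$ off $\Pi$.

Fix a point $(x,t)$ with $s=|x_n|>0$, and let $\ell$ be the spatial tangent plane of $\psi$ at $(x',t)$. The averaging reproduces $\ell$, and $|\psi-\ell|\le Cs\eta(s)$ on the set over which we average. Putting the derivatives on the kernel, we get $|\pa_x^\nu\pa_t^j(P-\ell)|\le C_{\nu,j}s^{1-|\nu|-2j}\eta(s)$ at $(x,t)$. Hence
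\begin{gather}
\label{eq:ext1}s^{-1}|\Psi-\psi(x',t)|+|\D\Psi-(\D\psi(x',t),0)|+|\Theta|\le C\eta(s),\\
\label{eq:ext2}s\bigl(|D^2_x\Psi|+|\pa_t\Psi|+|\D\Theta|\bigr)+s^2\bigl(|\pa_t\D\Psi|+|\pa_t\Theta|\bigr)\le C\eta(s).
\end{gather}
By \eqref{eq:ext1}, $\Psi$, $\D\Psi$ and $\Theta$ extend continuously across $\Pi$. So the identity $\pa_t\Psi=\pa_n\Theta$ holds across $\Pi$.

Now take two points at parabolic distance $d$. If one of them has $|x_n|\le2d$, the required bounds follow from \eqref{eq:ext1} and the regularity of $\psi$. Otherwise the segment joining them lies in $\{|x_n|>d\}$. The bounds then follow from \eqref{eq:ext2}, because $\eta(s)/s$ is nonincreasing.
\end{proof}

\subsection{Coordinate transformations}
The map $T(x,t)=(x',x_n-g(x'),t)$ is bi-Lipschitz, preserves volume, and sends $\cM$ to $\Pi$. Let $J$ be its spatial Jacobian matrix. On $T(Q_1)$ define
\[
\widetilde U=U\circ T^{-1},\qquad\widetilde A=(JAJ^{\mathsf T})\circ T^{-1},\qquad U_0=\widetilde U-\Psi.
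\]
Then $\widetilde A$ is uniformly elliptic with modulus of continuity $C\eta$. Also $U_0\ge0$ on $\Pi$, and $\pa_tU_0$ belongs to $L^2$ in time with values in $W^{-1,2}$.

Let $\mathcal Z=T(\overline{Q_{(1+\varrho)/2}})$. For $z_0\in\mathcal Z$, choose an orthogonal matrix $O$ such that $\mfa=\widetilde A^{1/2}(z_0)O$ maps $\{x_n>0\}$ onto itself, as in \cite{JPS20,JP22}. For a small constant $R>0$ put
\[
T_{z_0}(x,t)=(x_0+R\mfa x,\,t_0+R^2t),\qquad u_{z_0}=U_0\circ T_{z_0}.
\]

\begin{lemma}\label{lem:reduce}
There are constants $R$ and $K$ such that for every $z_0\in\mathcal Z$ we have $u_{z_0}\in\cW(Q_1)$, $\|u_{z_0}\|_{W^{1,0}_2(Q_1)}\le K$, and the following holds.
\begin{enumerate}
\item If $z_0\in\Pi$, then $u_{z_0}$ has the almost Signorini property.
\item If $d\le1$ and $T_{z_0}(Q_d)\cap\Pi=\emptyset$, then $u_{z_0}$ has the almost caloric property up to scale $d$.
\end{enumerate}
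\end{lemma}

\begin{proof}
Let $F=F_r(z)\Subset Q_1$ with $r<r_0$, and let $\vp$ be a test function in $F$ with $U+\vp\ge\psi$ on $\cM$. For $0<s\le1$ we may take $V=U+s\vp$ in \eqref{eq:am}. This gives, with $\omega=\omega(r)$,
\[
2s\int_F\pa_tU\,\vp+\mean{A\D U,\D\vp}\ge-(1+2\omega)s^2\int_F\mean{A\D\vp,\D\vp}-\omega\int_F\bigl(3\mean{A\D U,\D U}+\kappa^2\bigr).
\]
Divide by $2s$ and use $\omega\le M\eta^2$.

We transfer this inequality by $T$. There is a constant $\Lambda\ge1$ such that, for $z_0\in\mathcal Z$ and small $r$, the cylinder $Q_r(z_0)$ lies in the image of a cylinder $F$ as above, which has radius at most $\Lambda r$ and whose image lies in $Q_{\Lambda r}(z_0)\Subset T(Q_1)$. Let $\vp$ be a test function in $Q_r(z_0)$ with $U_0+\vp\ge0$ on $\Pi$, extended by zero. Since $T$ preserves volume, we get
\[
\int\pa_t\widetilde U\,\vp+\mean{\widetilde A\D\widetilde U,\D\vp}\ge-Cs\int|\D\vp|^2-\frac Cs\eta(r)^2\int_{Q_{\Lambda r}(z_0)}\bigl(1+|\D U_0|^2\bigr).
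\]
Constant vector fields are orthogonal to $\D\vp$. So by Lemma~\ref{lem:ext},
\[
\int\pa_tU_0\,\vp+\mean{\widetilde A(z_0)\D U_0,\D\vp}=\int\pa_t\widetilde U\,\vp+\mean{\widetilde A\D\widetilde U,\D\vp}+\mean{\Xi,\D\vp},
\]
where
\[
\Xi=(\widetilde A(z_0)-\widetilde A)\D\widetilde U-\widetilde A(z_0)(\D\Psi-\D\Psi(z_0))+(\Theta-\Theta(z_0))e_n.
\]
In $Q_r(z_0)$ we have $|\Xi|\le C\eta(r)(1+|\D U_0|)$. Young's inequality therefore gives
\begin{equation}\label{eq:frozen}
\int\pa_tU_0\,\vp+\mean{\widetilde A(z_0)\D U_0,\D\vp}\ge-Cs\int|\D\vp|^2-\frac Cs\eta(r)^2\int_{Q_{\Lambda r}(z_0)}\bigl(1+|\D U_0|^2\bigr).
\end{equation}

Fix $R$ so small that $T_{z_0}(Q_1)$ lies in a cylinder in which \eqref{eq:frozen} holds. Since $\mfa\mfa^{\mathsf T}=\widetilde A(z_0)$, the map $T_{z_0}$ turns the left-hand side of \eqref{eq:frozen} into a constant multiple of the left-hand side of \eqref{eq:lin}. For a test function in $Q_r$, the last integral in \eqref{eq:frozen} is then taken over a subset of $T_{z_0}(Q_{\Lambda'r})$, where $\Lambda'\ge1$ is a constant. If $\Lambda'r\le1$, this integral is at most $CD(r)^2r^{n+2}$ by the definition of $D$. If $\Lambda'r>1$, the same bound follows from the normalization of $U$. Replacing $s$ by $s/C$, we obtain \eqref{eq:lin}.
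\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
We treat $\Omega^+$; the other side is symmetric. Let $z_1\in\mathcal Z\cap\Pi$. Apply Theorems~\ref{thm:lip} and~\ref{thm:point} to $u_{z_1}$, and note that the change of variables preserves $\cP$. We obtain a constant $R_1>0$ and $p_{z_1}\in\cP$ such that
\begin{equation}\label{eq:thin}
\|U_0-p_{z_1}\|_{z_1,r}\le C\heta(r),\qquad\fint_{Q_r(z_1)}|\D U_0|^2\le C,\qquad r\le R_1.
\end{equation}
Let $\ell_{z_1}\in\cA$ be equal to $p_{z_1}$ in $\{x_n>0\}$.

We claim that there is a constant $R_2>0$ such that each $z_0\in T(Q_\varrho\cap\Omega^+)$ has an $\ell_{z_0}\in\cA$ with
\begin{equation}\label{eq:all}
\frac1{r^{n+2}}\int_{Q_r(z_0)\cap\{x_n>0\}}r^{-2}|U_0-\ell_{z_0}|^2+|\D U_0-\D\ell_{z_0}|^2\le C\heta(r)^2,\qquad r\le R_2.
\end{equation}
Let $h>0$ be the distance from $z_0$ to $\Pi$, and let $z_1$ be the projection of $z_0$ onto $\Pi$. Fix a constant $h_0\le R_1/2$ so small that $z_1\in\mathcal Z$ whenever $h\le h_0$.

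\medskip\noindent\emph{Case 1.} Suppose $h>h_0$. Then Theorem~\ref{thm:cal} applies to $u_{z_0}$ with $d$ equal to a small constant, and \eqref{eq:all} follows.

\medskip\noindent\emph{Case 2.} Suppose $h\le h_0$. For $h\le r\le R_1/2$ we have $Q_r(z_0)\subset Q_{2r}(z_1)$. For these $r$, \eqref{eq:thin} shows that $\fint_{Q_r(z_0)}|\D U_0|^2\le C$ and that \eqref{eq:all} holds with $\ell_{z_1}$ in place of $\ell_{z_0}$.

Take $d=ch$, with $c$ so small that $d\le1$ and $T_{z_0}(Q_d)\subset Q_h(z_0)$. Then $u_{z_0}$ has the almost caloric property up to scale $d$, with $D(d)\le C$ and $E_0(u_{z_0},d)\le C\heta(d)$. Theorem~\ref{thm:cal} gives an $\ell_{z_0}$ for which \eqref{eq:all} holds when $r\le c'h$. Comparing the two estimates on $Q_{c'h}(z_0)$, we find
\[
h^{-1}|(\ell_{z_0}-\ell_{z_1})(x_0)|+|\D\ell_{z_0}-\D\ell_{z_1}|\le C\heta(h).
\]
So \eqref{eq:all} also holds for $c'h\le r\le R_1/2$. This proves the claim.

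\medskip
We finish with Campanato's argument. By \eqref{eq:all} with $r=R_2$, the coefficients of $\ell_z$ are bounded by $C$. By Lebesgue's theorem, $U_0(z)=\ell_z(x)$ and $\D U_0(z)=\D\ell_z$ for a.e.\ $z=(x,t)$. Let $z=(x,t)$ and $\bar z=(\bar x,\bar t)$ be points of $T(Q_\varrho\cap\Omega^+)$ with $\bar t\le t$ and $d=\|z-\bar z\|\le R_2/2$. The set $Q_d(\bar z)\cap\{x_n>0\}$ lies in $Q_{2d}(z)$ and contains a cylinder of radius $d/2$. Applying \eqref{eq:all} at both points gives
\[
d^{-1}|(\ell_z-\ell_{\bar z})(\bar x)|+|\D\ell_z-\D\ell_{\bar z}|\le C\heta(d).
\]
Thus $\|U_0\|_{H^{1,\heta}(T(Q_\varrho\cap\Omega^+))}\le C$. Since $\eta\le\heta$ on $[0,1]$, adding $\Psi$ and composing with $T$ preserve this bound.

Finally, if $\int_0^1\eta(s)s^{-3/2}ds<\infty$, then $\heta(r)\le Cr^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Apply Theorem~\ref{thm:II} with $\eta(r)=r^\gamma$. On $(0,1]$, the function $\heta(r)$ is comparable to $r^\gamma$ if $\gamma<1/2$, to $r^{1/2}\log(e/r)$ if $\gamma=1/2$, and to $r^{1/2}$ if $\gamma>1/2$. Optimality for $\alpha\le1$ follows from Theorem~\ref{thm:III}, proved below. For $\alpha>1$ it follows from the solution $\Re(x_1+i|x_n|)^{3/2}$.
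\end{proof}

\appendix

\section{Examples of almost minimizers}\label{sec:ex}

We first construct the functions in Theorem~\ref{thm:III}. In this appendix $\eta$ is any modulus, and $\rho=(x_1^2+x_n^2)^{1/2}$.

\begin{lemma}\label{lem:ex}
There is $\e=\e(n)\in(0,1)$ with the following property, which also holds for all smaller $\e$. Let $u\in W^{1,2}(B_1)$ satisfy $u\ge0$ on $\Pi$ and $|\D u|\ge1/2$ a.e. Suppose that
\begin{equation}\label{eq:exineq}
\int_{B_1}\D u\cdot\D\vp\ge-\e\int_{B_1}\frac{\eta(\rho)}\rho|\vp|
\end{equation}
for all $\vp\in W^{1,2}_0(B_1)$ with $u+\vp\ge0$ on $\Pi$. Then $u$ is a time-independent almost minimizer with $A\equiv I$, $g=0$, $\psi=0$, $\kappa=0$ and $\omega=\eta^2$.
\end{lemma}

\begin{proof}
Let $\vp\in W^{1,2}_0(B_r(x_0))$ be admissible, where $B_r(x_0)\subset B_1$. The slices of $B_r(x_0)$ parallel to the $(x_1,x_n)$-plane are discs $\Sigma$ of radius at most $r$. Since $\eta(\rho)/\rho$ is nonincreasing, $\|\eta(\rho)/\rho\|_{L^{3/2}(\Sigma)}\le C\eta(r)r^{1/3}$. By Sobolev's inequality, $\|\vp\|_{L^3(\Sigma)}\le Cr^{2/3}\|\D\vp\|_{L^2(\Sigma)}$. Integrating over the slices gives
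\[
\int\frac{\eta(\rho)}\rho|\vp|\le C\eta(r)r^{n/2}\|\D\vp\|_{L^2}.
\]
Hence, for small $\e$,
\[
\int_{B_r(x_0)}|\D(u+\vp)|^2-|\D u|^2\ge\|\D\vp\|_{L^2}^2-2C\e\eta(r)r^{n/2}\|\D\vp\|_{L^2}\ge-\eta(r)^2\int_{B_r(x_0)}|\D u|^2.
\]
Integration in time gives \eqref{eq:am}.
\end{proof}

\begin{example}\label{ex:1}
Let $u_1=1+x_n+\e x_1b(\rho)$, where
\[
b(1)=0,\qquad b'(\rho)=\rho^{-3}\int_0^\rho\eta(s)s\,ds.
\]
By monotonicity and concavity, $\frac13\eta(\rho)\le\rho b'(\rho)\le\frac12\eta(\rho)$. So $|b(\rho)|\le\log(1/\rho)$, $u_1\in W^{1,2}(B_1)$, $u_1\ge0$ on $\Pi$, and $\pa_nu_1\ge1/2$. For $\rho>0$,
\[
\Delta u_1=\e x_1\rho^{-3}(\rho^3b')'=\e x_1\eta(\rho)\rho^{-2}.
\]
This holds weakly in $B_1$, because $|\D u_1|\le C\log(e/\rho)$. Thus \eqref{eq:exineq} holds.
\end{example}

\begin{example}\label{ex:2}
Let $u_2=x_n+\e a(\rho)h$, where $h=\Re(x_1+i|x_n|)^{3/2}$ and
\[
a(1)=1,\qquad a'(\rho)=-\rho^{-4}\int_0^\rho\eta(s)s^{3/2}\,ds.
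\]
Then $\frac27\eta(\rho)\le-\rho^{3/2}a'(\rho)\le\frac25\eta(\rho)$, and so $\frac27S\le a\le S$. Hence $|\D(ah)|\le C(\rho^{1/2}S(\rho)+\eta(\rho))$, which is bounded by an absolute constant and tends to $0$ with $\rho$. In particular, $|\D u_2|\ge1/2$ for small $\e$. Off $\Pi$,
\[
\Delta u_2=\e h\rho^{-4}(\rho^4a')'=-\e h\,\eta(\rho)\rho^{-5/2}.
\]
On $\Pi$ we have $u_2=\e a\,(x_1)_+^{3/2}\ge0$ and $[\pa_nu_2]=-3\e a\,(x_1)_-^{1/2}$. The jump is nonpositive and is supported where $u_2=0$. Every admissible $\vp$ is nonnegative there, so \eqref{eq:exineq} holds.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
By Lemma~\ref{lem:ex}, the functions $u_1$ and $u_2$ are almost minimizers when $\e$ is small. We have $\pa_1u_1(-re_1)=\e(b(r)+rb'(r))$. If $\eta$ is not Dini, this tends to $-\infty$ as $r\to0$. If $\eta$ is Dini, then
\[
\pa_1u_1(-re_1)-\pa_1u_1(0)\ge\frac\e3\,\mathcal I(r),\qquad\pa_nu_2(0)-\pa_nu_2(-re_1)=\frac32\e r^{1/2}a(r)\ge\frac37\e r^{1/2}S(r).\qedhere
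\]
\end{proof}

Finally, we check that solutions are almost minimizers with the squared gauge.

\begin{proof}[Proof of Corollary~\ref{cor:sol}]
Let $\kappa=\|f\|_{L^{(n+2)/(1-\gamma)}}+\|\mathbf f\|_{H^{\gamma,\gamma/2}}$. Let $\vp=V-U$ be admissible in $F=F_r(z_0)$, and put $Y^2=\int_F(\kappa^2+\mean{A\D U,\D U})$. We may replace $\mathbf f$ by $\mathbf f-\mathbf f(z_0)$ in the variational inequality. The H\"older, Poincar\'e and Sobolev inequalities on time slices give
\[
\int_F|\mathbf f-\mathbf f(z_0)||\D\vp|+|f||\vp|+|b||\D U||\vp|\le Cr^\gamma Y\|\D\vp\|_{L^2(F)},
\]
where $C$ also depends on the norm of $b$. Therefore
\[
\int_F\mean{A\D V,\D V}-\mean{A\D U,\D U}+2\pa_tU\,\vp\ge\frac1M\|\D\vp\|^2_{L^2(F)}-2Cr^\gamma Y\|\D\vp\|_{L^2(F)}\ge-MC^2r^{2\gamma}Y^2.
\]
So $U$ satisfies \eqref{eq:am} with $\omega(r)=MC^2r^{2\gamma}$, and Theorem~\ref{thm:II} applies with $\eta(r)=r^\gamma$.
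\end{proof}

\end{document}
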